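\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{tw}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\osc}{osc}
\let\epsilon\varepsilon

\begin{document}
\title{\bf Regularity and time-asymptotics in Kolmogorov's two-equation model of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Kolmogorov's two-equation model of turbulence on the two- or three-dimensional torus, with positive turbulent energy and arbitrary positive closure constants. We prove that a smooth solution can be continued as long as its velocity is bounded in $\BMO$. The bound may be of any size, and no upper bound or continuity of the eddy viscosity is assumed. The proof has two steps. First, we obtain a H\"older estimate in the regions where the eddy viscosity is comparable to its maximum. Next, we show that a large maximum of the turbulent energy has to spread over a ball of fixed radius, which the energy balance forbids. As a consequence, parallel flows of any size are smooth for all times. The estimates do not depend on the length of the time interval. In the range of constants containing Kolmogorov's own choice, this allows us to show that every parallel flow has a neighborhood of data without symmetry whose solutions are global and converge to homogeneous decaying turbulence.
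\end{abstract}

\noindent{\bf Keywords}: Kolmogorov's model of turbulence, regularity criterion, large data, time-independent estimates, decay of turbulence
\medskip

\noindent\emph{Mathematics Subject Classification (2020): 35Q35, 35B65, 35B40, 76F60}

\section{Introduction}

We are concerned with the regularity and the long-time behavior of turbulent flows in the model of Kolmogorov \cite{Kol}. The fluid fills the torus $\T^d=\R^d/(2\pi\mathbb Z)^d$, $d\in\{2,3\}$. Its state is given by the mean velocity $u$, the pressure $p$, the frequency $\omega>0$ of the turbulent fluctuations and their kinetic energy $k>0$. These functions solve
\begin{equation}\label{eq}
\begin{cases}
u_t+u\cdot\nabla u+\nabla p=\nu\dv\left(\frac k\omega Du\right),\quad \dv u=0,\\[2pt]
\omega_t+u\cdot\nabla\omega=\alpha_1\dv\left(\frac k\omega\nabla\omega\right)-\alpha_2\omega^2,\\[2pt]
k_t+u\cdot\nabla k=\alpha_3\dv\left(\frac k\omega\nabla k\right)+\alpha_4\frac k\omega|Du|^2-k\omega,\\[2pt]
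(u,\omega,k)(0,\cdot)=(u_0,\omega_0,k_0),
\end{cases}
\end{equation}
where $Du=\frac12(\nabla u+\nabla u^T)$ and $\nu,\alpha_1,\dots,\alpha_4$ are positive constants. The quotient $a:=k/\omega$ is the eddy viscosity. The physical background can be found in \cite{Spa}. We call the data \emph{admissible} if they are smooth, $\dv u_0=0$ and $\omega_0,k_0>0$.

Global weak solutions were constructed by Mielke and Naumann \cite{MN} on the torus and by Bul\'{\i}\v cek and M\'alek \cite{BM} in bounded domains. Regular solutions exist for short times, see \cite{KK1,Kos,CFS}. Kosewski and Kubica \cite{KK2} proved that they are global under a smallness condition on the data. Cuvillier, Fanelli and Salguero \cite{CFS}, who also allow $k_0$ to vanish, gave a continuation criterion. It requires control of $L^\infty$ norms of first and second order derivatives of all three unknowns.

Reduced systems have been studied too. Fanelli and Granero-Belinch\'on \cite{FGB} found finite-time blow-up in a one-dimensional model without pressure when $k_0$ has a zero, and they remark that this does not happen for positive $k_0$. Mielke \cite{Mie} investigated a system for parallel flows in which $\omega$ is not an unknown. For the coefficients corresponding to \eqref{eq}, his existence theory requires the velocity and the turbulent energy to have the same diffusivity.

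For the Navier--Stokes equations, it has been known since Leray \cite{Ler} that a solution stays smooth while its velocity is bounded. Kozono and Taniuchi \cite{KT} replaced $L^\infty$ by $\BMO$. To our knowledge, the corresponding question for \eqref{eq} has been open. It is of a different nature. The viscosity is an unknown with no a priori upper bound, it is produced at a rate quadratic in $\nabla u$, and no De Giorgi--Nash theorem is available for the Stokes system with a measurable viscosity. Our main result answers this question. We identify functions on $\T^d$ with periodic functions on $\R^d$, write $h_E$ for the mean value of $h$ over a set $E$, and put
\[
[h]_{\BMO}:=\sup\Big\{\Big(\frac1{|B|}\int_B|h-h_B|^2dx\Big)^{1/2}\colon B\subset\R^d\text{ a ball}\Big\}.
\]

\begin{tw}\label{main1}
Let $(u,\omega,k)$ be the smooth solution of \eqref{eq} with admissible data, and let $[0,\Tm)$ be its maximal interval of existence. If $\Tm<\infty$, then
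\[
\limsup_{t\to\Tm}\,[u(t)]_{\BMO}=\infty.
\]
\end{tw}

The terms of the highest order in \eqref{eq} are invariant under the dilations $(t,x)\mapsto(r^2t,rx)$ with $u,\omega,k$ unchanged. So is the norm in Theorem \ref{main1}. The theorem thus concerns a critical quantity, and it requires no smallness of that quantity, not even at small scales.

We say that admissible data are \emph{parallel} if, for some $1\le n<d$, they depend only on $x_1,\dots,x_n$ and the first $n$ components of $u_0$ vanish. The main example is $u_0=(0,0,v_0(x_1,x_2))$ with arbitrary $\omega_0(x_1,x_2)$ and $k_0(x_1,x_2)$. In contrast to the Navier--Stokes case, the equations for such flows remain a strongly coupled quasilinear system with quadratic growth in the gradient.

\begin{tw}\label{main2}
For all parallel data, $\Tm=\infty$.
\end{tw}

The last theorem removes the symmetry and describes the behavior at infinity. It assumes $\alpha_2>\frac12$, which covers Kolmogorov's value $\alpha_2=\frac7{11}$, see \cite{Spa}.

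\begin{tw}\label{main3}
Let $\alpha_2>\frac12$ and let $(\bar u_0,\bar\omega_0,\bar k_0)$ be parallel data. There exists $\epsilon>0$ such that for all admissible data with
\[
\|(u_0,\omega_0,k_0)-(\bar u_0,\bar\omega_0,\bar k_0)\|_{H^4(\T^d)}<\epsilon
\]
we have $\Tm=\infty$. Moreover, there are $C,c,K_\infty>0$ such that
\begin{align*}
&\|u(t)-(u_0)_{\T^d}\|_{L^\infty(\T^d)}\le C\exp\left(-c\,t^{2-1/\alpha_2}\right)\quad\text{for }t\ge0,\\
&t\,\omega(t,\cdot)\to\frac1{\alpha_2}\quad\text{and}\quad t^{1/\alpha_2}k(t,\cdot)\to K_\infty\quad\text{uniformly as }t\to\infty.
\end{align*}
\end{tw}

No relation between the size of $\bar u_0$ and the size of $\bar k_0/\bar\omega_0$ is imposed. Hence we obtain an open set of global three-dimensional flows which contains data with arbitrarily large Reynolds numbers. In all of them the shear is converted into turbulent energy, and the turbulence becomes homogeneous. We do not prove that $[u]_{\BMO}$ stays bounded for all data, so unconditional regularity remains open, also for $d=2$.

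Let us describe the proof. Its starting point is the sign of the production term: mean kinetic energy is turned into turbulent energy and never back, so $k$ is a supersolution up to a lower order term. By the weak Harnack inequality, a bounded supersolution is close to a constant in the mean at most scales. This observation is known from the regularity theory of elliptic systems, see Caffarelli \cite{Caf}. At such scales we compare $u$ with a Stokes flow of constant viscosity, by a compactness argument modeled on that of Lin \cite{Lin}. This leads to the H\"older estimate of Section \ref{holder}.

Section \ref{upper} contains the upper bound of $k$. We work near a maximum point of $k$ in the intrinsic scaling of DiBenedetto \cite{DB}, where the production term becomes small in $L^1$. We show that a cylinder on which $k$ exceeds half of its maximum can be enlarged until its radius equals one. Theorems \ref{main1} and \ref{main2} are deduced in Section \ref{continuation}. In Section \ref{infinity} we apply the same estimates in variables adapted to the decay of turbulence and prove Theorem \ref{main3}.

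\section{Preliminaries}

Here we collect the local theory of \eqref{eq} and the linear tools used later. All constants may depend on $d,\nu,\alpha_1,\dots,\alpha_4$. We write $U=(u,\omega,k)$. For $z_0=(t_0,x_0)$ we set $Q_r(z_0)=(t_0-r^2,t_0]\times B_r(x_0)$, and we omit the center if it is the origin.

The first proposition follows from the comparison principle and integration by parts, see for instance \cite{MN,CFS}.

\begin{prop}\label{basic}
Let $\omega_*=\min\omega_0$, $\omega^*=\max\omega_0$ and $k_*=\min k_0$. A smooth solution of \eqref{eq} preserves $u_{\T^d}$ and satisfies
\begin{gather}
\frac{\omega_*}{1+\alpha_2\omega_*t}\le\omega\le\frac{\omega^*}{1+\alpha_2\omega^*t},\qquad k\ge\frac{k_*}{(1+\alpha_2\omega^*t)^{1/\alpha_2}},\label{comp}\\
\frac12\ddt\int_{\T^d}|u|^2=-\nu\int_{\T^d}a|Du|^2,\qquad \ddt\int_{\T^d}k=\alpha_4\int_{\T^d}a|Du|^2-\int_{\T^d}k\omega.\label{balance}
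\end{gather}
In particular, $\|u(t)\|_{L^2}$ and $\|k(t)\|_{L^1}$ are bounded.
\end{prop}

By \cite[Theorems 1.1 and 1.2]{CFS}, problem \eqref{eq} has a unique local solution with $u,\omega,\sqrt k\in H^s$ for every $s>1+\frac d2$, and this solution can be continued as long as $u,\omega,\sqrt k$ are bounded in $C^2$. Since $H^4\subset C^2$, this and \eqref{comp} give the following.

\begin{prop}\label{local}
For admissible data, \eqref{eq} has a unique maximal smooth solution with $\omega,k>0$. If $\Tm<\infty$, then $\|U(t)\|_{H^4}$ is unbounded on $[0,\Tm)$.
\end{prop}

The next lemma reduces the bound in $H^4$ to uniform continuity.

\begin{lem}\label{higher}
For every $\Lambda\ge2$ there is $\epsilon_1\in(0,1)$ with the following property. Let $U$ be a smooth solution of \eqref{eq} on $[0,T)$, $T<\infty$, with $|u|\le\Lambda$ and $\Lambda^{-1}\le\omega,k\le\Lambda$. Assume that for each $t<T$ there is a function $\bar U^t$ with $\|U(t)-\bar U^t\|_{L^\infty}\le\epsilon_1$ and $\|\bar U^t\|_{C^5}\le N$. Then
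\[
\|U(t)\|_{H^4}^2\le C\|U(0)\|_{H^4}^2+C(\Lambda,N)(1+T)\quad\text{for }t<T.
\]
\end{lem}
\begin{proof}
Put $X=\|\nabla^5U\|_{L^2}$. We apply $\partial^\beta$, $|\beta|=4$, to the equations and test with $\partial^\beta U$. The pressure drops out. Since $\|\nabla\partial^\beta u\|_{L^2}^2=2\|D\partial^\beta u\|_{L^2}^2$, one integration by parts gives
\[
\ddt\|\nabla^4U\|_{L^2}^2+c(\Lambda)X^2\le C(\Lambda)\,X\sum\big\||\nabla^{i_1}U|\cdots|\nabla^{i_j}U|\big\|_{L^2}.
\]
The sum runs over $1\le i_1,\dots,i_j\le4$ with $i_1+\dots+i_j\le5$. The Gagliardo--Nirenberg inequality
\[
\|\nabla^iw\|_{L^{10/i}}\le C\|w\|_{L^\infty}^{1-i/5}\|\nabla^5w\|_{L^2}^{i/5}+C\|w\|_{L^\infty},
\]
used for $w=U(t)-\bar U^t$, yields $\|\nabla^iU\|_{L^{10/i}}\le C\epsilon_1^{1-i/5}X^{i/5}+C(N)$. A product of total order five has at least two factors. Hence, by H\"older's inequality, each term of the sum is at most $C\epsilon_1X+C(N)(1+X^{4/5})$. For $\epsilon_1$ small we get $\ddt\|\nabla^4U\|_{L^2}^2\le C(\Lambda,N)$.
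\end{proof}

We shall use the De Giorgi--Nash--Moser theory in the following form.

\begin{lem}\label{linear}
Let $\cL h=h_t+b\cdot\nabla h-\dv(A\nabla h)$ in $Q_R$, $1\le R\le5$. Assume that $A$ is measurable, $\Lambda^{-1}\le A\le\Lambda$, and that $b$ is smooth with $\dv b=0$ and $\sup_t\|b(t)\|_{L^6(B_R)}\le\Lambda$. There are $C$, $\beta\in(0,1)$ and $C_\tau$, depending only on $\Lambda$ and, in the last case, on $\tau$, such that the following holds in the class of weak solutions and supersolutions.
\begin{itemize}
\item[(a)] If $f$ is bounded, $\cL\zeta=f$ and $\zeta$ vanishes on the parabolic boundary, then $\|\zeta\|_{L^1(Q_R)}\le R^2\|f\|_{L^1(Q_R)}$. If $f\ge0$, then $\zeta\ge0$.
\item[(b)] If $\cL h=0$ in $Q_1$, then $\osc_{Q_\theta}h\le C\theta^\beta\|h-c\|_{L^1(Q_1)}$ for all $c\in\R$ and $0<\theta\le\frac12$.
\item[(c)] If $R=5$, $w\ge0$ and $\cL w\ge0$, then for $0<\tau<1$
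\[
\int_{-16}^{-\tau}\int_{B_4}w\,dxdt\le C_\tau\inf_{Q_{\tau/2}}w.
\]
\end{itemize}
\end{lem}

Part (a) is obtained by testing with approximations of $\operatorname{sign}\zeta$. Part (b) is the interior H\"older estimate, and (c) is the weak Harnack inequality. See \cite{Mos} and, for drifts in $L^\infty_tL^q_x$ with $q>d$, \cite{AS,Aro}. In particular, (c) follows from the lower bound of the Green function in \cite{Aro}.

Finally, we record an estimate of the pressure.

\begin{lem}\label{press}
If $q,G\in L^2(B_R)$, $\Delta q=\dv\dv G$ in $B_R$ and $0<\theta\le\frac12$, then
\[
\int_{B_{\theta R}}|q-q_{B_{\theta R}}|^2\le C\theta^{d+2}\int_{B_R}|q-q_{B_R}|^2+C\int_{B_R}|G|^2.
\]
\end{lem}
\begin{proof}
The function $q_1=\Delta^{-1}\dv\dv(\mathbf 1_{B_R}G)$ satisfies $\|q_1\|_{L^2(\R^d)}\le\|G\|_{L^2(B_R)}$. It remains to apply the interior gradient estimate to the harmonic function $q-q_1-q_{B_R}$.
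\end{proof}

\section{H\"older estimates at a bounded eddy viscosity}\label{holder}

The aim of this section is a H\"older estimate in a cylinder where $k$ is comparable to its global maximum. It will be important in Section \ref{upper} that $k$ may be arbitrarily small outside this cylinder. We first introduce a class of systems which contains \eqref{eq} and is preserved by rescaling.

\begin{defi}\label{class}
Let $\Lambda\ge2$, $0<\delta\le1$, and let $I$ be a compact interval. We say that $(u,p,\omega,k)$ belongs to $\cS(\Lambda,\delta)$ on $I$ if these functions are smooth on $I\times\R^d$, periodic in $x$ with some period, $k>0$, and with $a=k/\omega$
\begin{equation}\label{gen}
\begin{cases}
u_t+\nabla p=\dv(\nu aDu+F),\quad\dv u=0,\\
\omega_t+b\cdot\nabla\omega-\alpha_1\dv(a\nabla\omega)=g,\\
k_t+b\cdot\nabla k-\alpha_3\dv(a\nabla k)=f.
\end{cases}
\end{equation}
Here $F=F^T$, $b$, $g$, $f$ are smooth and periodic, $\dv b=0$, and for all $t\in I$ and all unit balls $B$
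\begin{gather*}
[u]_{\BMO}\le\Lambda,\qquad\Lambda^{-1}\le\omega\le\Lambda,\qquad\|F/k\|_{L^6(B)}+\|b\|_{L^6(B)}\le\Lambda,\\
|g|\le\Lambda,\qquad-\delta\Lambda k\le f\le\delta\Lambda k\,(1+|Du|^2).
\end{gather*}
We abbreviate $\cS(\Lambda)=\cS(\Lambda,1)$.
\end{defi}

\begin{lem}\label{scaling}
Let $(u,p,\omega,k)\in\cS(\Lambda)$, $M\ge1$ and $0<\rho\le1$. Then the functions
\[
(\tilde u,\tilde p,\tilde\omega,\tilde k)(t,x):=\Big(u,\frac{\rho p}M,\omega,\frac kM\Big)\Big(t_0+\frac{\rho^2t}M,\,x_0+\rho x\Big)
\]
belong to $\cS(\Lambda,1/M)$ on the rescaled interval. Moreover,
\begin{equation}\label{small}
\|\tilde F/\tilde k\|_{L^6(B)}\le\Lambda\rho^{1/2},\qquad|\tilde g|\le\Lambda\rho^2,\qquad|\tilde f|\le\frac\Lambda M\tilde k\,(\rho^2+|D\tilde u|^2).
\end{equation}
\end{lem}
\begin{proof}
System \eqref{gen} holds with $\tilde F=\rho F/M$, $\tilde b=\rho b/M$, $\tilde g=\rho^2g/M$ and $\tilde f=\rho^2f/M^2$. The bounds follow since $\rho^{1-d/6}\le\rho^{1/2}$ and $[\,\cdot\,]_{\BMO}$ is invariant under dilations.
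\end{proof}

For $z_0=(t_0,x_0)$ we define
\[
Y(z_0,r):=r^{-d}\iint_{Q_r(z_0)}\left(|\nabla u|^2+|p-p(t)_{B_r(x_0)}|^2\right)dxdt.
\]
This quantity is invariant under the rescaling with $M=1$. The next lemma is a uniformly local energy estimate, of the kind used for the Navier--Stokes equations in \cite{LR}.

\begin{lem}\label{energy}
Let $(u,p,\omega,k)\in\cS(\Lambda)$ on $[-1,0]$ and $k\le\Lambda$. Then for every unit ball $B$
\begin{equation}\label{uloc}
\int_{-1}^0\int_B\left(k|Du|^2+|p-p_B|^2\right)\le C(\Lambda).
\end{equation}
If in addition $k\ge\Lambda^{-1}$ in $Q_1$, then $Y(z_0,r)\le C_0(\Lambda)$ whenever $Q_r(z_0)\subset Q_1$.
\end{lem}
\begin{proof}
By periodicity and smoothness, the numbers
\[
E:=\sup_x\int_{-1}^0\int_{B_1(x)}k|Du|^2,\qquad P:=\sup_{x,\;R\ge1}R^{-d}\int_{-1}^0\int_{B_R(x)}|p-p_{B_R(x)}|^2
\]
are finite. Put $G=\nu aDu+F$. Since $k\le\Lambda$, we have $|G|^2\le C(k|Du|^2+|F/k|^2)$. Covering by unit balls, we obtain
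\[
R^{-d}\int_{-1}^0\int_{B_R(x)}|G|^2\le C(1+E)\quad\text{for }R\ge1.
\]
As $\Delta p=\dv\dv G$, Lemma \ref{press} in the balls $B_{R/\theta}(x)$ gives $P\le C\theta^2P+C\theta^{-d}(1+E)$. We fix $\theta$ small and conclude that $P\le C(1+E)$.

Let $\eta\in C_c^\infty(B_2(x))$ satisfy $0\le\eta\le1$ and $\eta=1$ on $B_1(x)$. Put $w=u-\int u\eta/\int\eta$. Then $\int w\eta=0$, $\dv w=0$ and $\|w(t)\|_{L^2(B_2(x))}\le C\Lambda$. Testing the momentum equation with $w\eta$, we find
\[
\frac12\ddt\int|w|^2\eta+\nu\int a|Du|^2\eta=-\int F:Du\,\eta-\int Gw\cdot\nabla\eta+\int(p-p_{B_2(x)})\,w\cdot\nabla\eta.
\]
We have $|F:Du|\le\frac\nu2a|Du|^2+C|F/k|^2$. Integrating in time and taking the supremum over $x$, we get $E\le C+C(1+E)^{1/2}$. This proves \eqref{uloc}.

For the last claim we rescale $Q_r(z_0)$ to $Q_1$ by Lemma \ref{scaling} with $M=1$. We then combine \eqref{uloc} with Korn's inequality $\|\nabla u\|_{L^2(B_1)}\le C\|Du\|_{L^2(B_1)}+C\|u-u_{B_1}\|_{L^2(B_1)}$.
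\end{proof}

Next, we show that $Y$ decays when the viscosity is close to a constant in the mean.

\begin{lem}\label{stokes}
Let $u,p,\mu,F$ be smooth in $\overline{Q_1}$, $\Lambda^{-1}\le\mu\le\Lambda$, and
\[
u_t+\nabla p=\dv(\mu Du+F),\qquad\dv u=0.
\]
Write $Y(r)=Y(0,r)$. Then
\begin{equation}\label{poinc}
\iint_{Q_1}|u-u_{Q_1}|^2\le C(\Lambda)\Big(Y(1)+\iint_{Q_1}|F|^2\Big).
\end{equation}
Moreover, there is $C_1=C_1(\Lambda)$ and, for every $\theta\in(0,\frac14]$, there is $\delta_1=\delta_1(\theta,\Lambda)>0$ such that
\begin{equation}\label{decay}
\inf_{c\in\R}\iint_{Q_1}|\mu-c|\le\delta_1\quad\text{implies}\quad Y(\theta)\le C_1\theta^2Y(1)+\frac1{\theta^d\delta_1}\iint_{Q_1}|F|^2.
\end{equation}
\end{lem}
\begin{proof}
Take $\phi\in C_c^\infty(B_1)$ with $\int\phi=1$ and put $m(t)=\int u\phi$. Then $\|u-m\|_{L^2(B_1)}\le C\|\nabla u\|_{L^2(B_1)}$, and the equation gives $|m'|\le C\int_{B_1}(|\nabla u|+|p-p_{B_1}|+|F|)$. This implies \eqref{poinc}.

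Since $Y(\theta)\le\theta^{-d}Y(1)$, the inequality in \eqref{decay} is trivial if $\iint|F|^2\ge\delta_1Y(1)$. Suppose that for given $C_1$ and $\theta$ no $\delta_1$ works. By linearity, we then find solutions $(u_n,p_n,\mu_n,F_n)$ and a constant $\mu_0\in[\Lambda^{-1},\Lambda]$ with
\[
Y_n(1)=1,\qquad Y_n(\theta)>C_1\theta^2,\qquad F_n\to0\text{ in }L^2(Q_1),\qquad\mu_n\to\mu_0\text{ a.e.}
\]
We may assume that $(u_n)_{Q_1}=0$ and $p_n(t)_{B_1}=0$. By \eqref{poinc} and the equation, $u_n$ is bounded in $L^2_tH^1(B_1)$ and $\partial_tu_n$ is bounded in $L^2_tH^{-1}(B_1)$. By the Aubin--Lions lemma, along a subsequence $u_n\to u$ strongly in $L^2(Q_1)$, while $\nabla u_n\rightharpoonup\nabla u$ and $p_n\rightharpoonup p$ weakly in $L^2(Q_1)$. The limit solves $u_t+\nabla p=\frac{\mu_0}2\Delta u$, $\dv u=0$.

The function $\curl u$ solves the heat equation, so its spatial derivatives of any fixed order are bounded in $Q_{3/4}$ in terms of $\Lambda$. The bounds in $L^2_tH^1$ and $H^1_tH^{-1}$ give $\|u(t)\|_{L^2(B_{3/4})}\le C$. Since $-\Delta u=\curl\curl u$, it follows that
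\begin{equation}\label{lip}
|\nabla u|\le C(\Lambda)\quad\text{in }Q_{1/2}.
\end{equation}

The difference $w_n=u_n-u$ satisfies
\[
\partial_tw_n+\nabla(p_n-p)=\dv(\mu_nDw_n+H_n),\qquad H_n:=F_n+(\mu_n-\mu_0)Du\to0\text{ in }L^2(Q_1).
\]
We test with $w_n\eta^2$, where $\eta=1$ on $Q_{1/2}$ and $\eta$ vanishes near the parabolic boundary of $Q_1$. As $w_n$, $\nabla w_n$ and $p_n-p$ are bounded in $L^2(Q_1)$, we obtain
\[
\iint\mu_n|Dw_n|^2\eta^2\le C\|w_n\|_{L^2(Q_1)}+C\|H_n\|_{L^2(Q_1)}\to0.
\]
By Korn's inequality, $\nabla u_n\to\nabla u$ strongly in $L^2(Q_{1/2})$. Therefore $G_n:=(\mu_n-\mu_0)Du_n+F_n\to0$ in $L^2(Q_{1/2})$. Since $\dv\dv Du_n=0$, we have $\Delta p_n=\dv\dv G_n$. Lemma \ref{press} in $B_{1/2}$ and \eqref{lip} now yield $\limsup_nY_n(\theta)\le C(\Lambda)\theta^2$, with a constant independent of $\theta$. This is a contradiction if $C_1>C(\Lambda)$.
\end{proof}

We can now prove the main result of this section.

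\begin{tw}\label{twholder}
Let $(u,p,\omega,k)\in\cS(\Lambda)$ on $[-1,0]$. Assume that $k\le\Lambda$ everywhere and that $k\ge\Lambda^{-1}$ in $Q_1$. There are $C$ and $\gamma\in(0,1)$, depending only on $\Lambda$, such that $U=(u,\omega,k)$ satisfies
\[
|U(t,x)-U(t',x')|\le C\left(|x-x'|+|t-t'|^{1/2}\right)^\gamma\quad\text{for }(t,x),(t',x')\in Q_{1/2}.
\]
\end{tw}
\begin{proof}
Fix $z_0\in Q_{1/2}$. For $0<r\le\frac12$ we write $Y(r)=Y(z_0,r)$ and
\[
O(r):=\inf_{c_1,c_2\in\R}\ r^{-d-2}\iint_{Q_r(z_0)}\left(|\omega-c_1|+|k-c_2|\right).
\]
By Lemma \ref{energy}, $Y(r)\le C_0$. All constants below depend only on $\Lambda$.

\emph{Step 1: two decay inequalities.} We rescale $Q_r(z_0)$ to $Q_1$. By \eqref{small},
\[
\|\tilde f\|_{L^1(Q_1)}+\|\tilde g\|_{L^1(Q_1)}\le C(Y(r)+r^2),\qquad\iint_{Q_1}|\tilde F|^2\le Cr.
\]
We regard the equation for $\tilde k$ as a linear one and write $\tilde k=h+\zeta$, where $\zeta$ is as in Lemma \ref{linear}(a) and $h$ solves the homogeneous equation. We do the same for $\tilde\omega$. Lemma \ref{linear}(a),(b) gives, for $\theta\le\frac12$,
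\[
O(\theta r)\le C_2\theta^\beta O(r)+C\theta^{-d-2}(Y(r)+r^2).
\]
The viscosity $\mu=\nu k/\omega$ is bounded from above and below in $Q_1$, and there it is a Lipschitz function of $(\omega,k)$. So Lemma \ref{stokes} applies to the rescaled momentum equation when $O(r)$ is small. We fix $\theta\le\frac14$ with $C_2\theta^\beta\le\frac14$ and $C_1\theta^2\le\frac14$. Then there are $\delta_0>0$ and $C_3\ge1$ such that
\begin{align}
O(\theta r)&\le\tfrac14O(r)+C_3(Y(r)+r),\label{dO}\\
Y(\theta r)&\le\tfrac14Y(r)+C_3r\qquad\text{if }O(r)\le\delta_0.\label{dY}
\end{align}
Consequently, $\Phi(r):=O(r)+4C_3Y(r)+20C_3^2r$ satisfies
\begin{equation}\label{dPhi}
\Phi(\theta r)\le\tfrac12\Phi(r)\qquad\text{if }\Phi(r)\le\delta_0.
\end{equation}

\emph{Step 2: a scale of small oscillation.} We claim that for all $\eta>0$ and $r_0\in(0,\frac14]$ there is $r\le r_0$, bounded from below in terms of $\eta,r_0,\Lambda$, such that $O(r)\le\eta$.

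Since $g\ge-\Lambda$ and $f\ge-\Lambda^2$, the functions $h_1=\omega+\Lambda t$ and $h_2=k+\Lambda^2t$ are bounded supersolutions of the respective linear equations. Put $m_i(r)=\inf_{Q_r(z_0)}h_i$ and $m=m_1+m_2$. The function $m$ is bounded and non-increasing. We rescale $Q_r(z_0)$ to $Q_4$ and apply Lemma \ref{linear}(c) to $h_i-m_i(2r)$. On the remaining slab $(-\tau,0]\times B_4$ we use the boundedness of $h_i$. This gives
\[
O(r)\le C\tau+Cr^2+C_\tau\big(m(\tau r/8)-m(2r)\big).
\]
We choose $\tau$, and decrease $r_0$, so that $C\tau+Cr_0^2\le\eta/2$. For $r_l=r_0(\tau/16)^l$ we have $\tau r_l/8=2r_{l+1}$. Hence the nonnegative numbers $m(\tau r_l/8)-m(2r_l)$ form a telescoping series with sum at most $C$. One of the first $\lceil2CC_\tau/\eta\rceil$ of them is at most $\eta/(2C_\tau)$, and the claim follows.

\emph{Step 3: iteration.} We fix $N\in\mathbb N$ with $4C_3C_04^{-N}\le\delta_0/4$. We apply Step 2 with $\eta=\theta^{N(d+2)}\delta_0/4$ and with $r_0$ so small that $28C_3^2r_0\le\delta_0/2$. For the resulting $r$ and $0\le j\le N$ we have
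\[
O(\theta^jr)\le\theta^{-j(d+2)}O(r)\le\delta_0/4.
\]
So \eqref{dY} can be used $N$ times, and $Y(\theta^Nr)\le4^{-N}C_0+2C_3r$. It follows that $\Phi(r')\le\delta_0$ for $r'=\theta^Nr$, and $r'$ is bounded from below in terms of $\Lambda$. By \eqref{dPhi}, $\Phi(\theta^jr')\le2^{-j}\delta_0$ for all $j\ge0$. Let $\gamma\in(0,\frac14]$ be defined by $\theta^{2\gamma}=\frac12$. Then
\[
O(\rho)+Y(\rho)\le C\rho^{2\gamma}\quad\text{for }0<\rho\le\tfrac12.
\]
Together with the rescaled inequality \eqref{poinc}, this shows that the mean oscillation of $U$ over $Q_\rho(z_0)$ is at most $C\rho^\gamma$ for all $z_0\in Q_{1/2}$ and $\rho\le\frac12$. Campanato's characterization of H\"older spaces completes the proof.
\end{proof}

\section{Time-independent upper bound of the turbulent energy}\label{upper}

In this section we remove the assumption that $k$ is bounded. After dividing $k$ by its maximum we have no useful lower bound, so the equations have to be treated as degenerate. We begin with a lemma of De Giorgi type which does not need such a bound.

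\begin{lem}\label{degiorgi}
There is $\epsilon_0=\epsilon_0(\Lambda)>0$ such that if $(u,p,\omega,k)\in\cS(\Lambda)$ on $[-16,0]$ and $|\{k<\frac34\}\cap Q_4|\le\epsilon_0$, then $k\ge\frac58$ in $Q_2$.
\end{lem}
\begin{proof}
For $n\ge0$ put $\ell_n=\frac58+2^{-n-3}$, $r_n=2+2^{1-n}$ and $A_n=\{k<\ell_n\}\cap Q_{r_n}$. Let $0\le\eta\le1$ be equal to $1$ on $Q_{r_{n+1}}$ and vanish near the parabolic boundary of $Q_{r_n}$, with $|\eta_t|+|\nabla\eta|^2\le C4^n$. Put $w=(\ell_n-k)_+$, so that $0\le w\le1$. We test the equation for $k$ with $-w\eta^2$ and use $\dv b=0$:
\[
\frac12\ddt\int w^2\eta^2+\alpha_3\int a|\nabla w|^2\eta^2=\int w^2\eta(\eta_t+b\cdot\nabla\eta)-2\alpha_3\int aw\eta\nabla w\cdot\nabla\eta-\int fw\eta^2.
\]
On $A_n$ we have $a\le\Lambda$ and $-f\le\Lambda$. By the inequalities of Young and H\"older,
\[
\sup_t\int w^2\eta^2+\iint k|\nabla w|^2\eta^2\le C4^n\iint_{A_n}(1+|b|)\le C4^n|A_n|^{5/6}.
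\]
The gradient of $\bar w=\min\{w,\frac18\}$ vanishes where $k<\frac12$. Hence
\[
\sup_t\int(\bar w\eta)^2+\iint|\nabla(\bar w\eta)|^2\le C4^n|A_n|^{5/6}.
\]
For $d\le3$, the left-hand side controls $\|\bar w\eta\|_{L^{10/3}(Q_4)}^2$. Since $\bar w\eta\ge2^{-n-4}$ on $A_{n+1}$, we get $|A_{n+1}|\le C^{n+1}|A_n|^{25/18}$. Thus $|A_n|\to0$ if $|A_0|$ is small enough.
\end{proof}

The next theorem says that a high maximum of $k$ cannot be narrow.

\begin{tw}\label{twupper}
There is $M_0=M_0(\Lambda)$ with the following property. Let $(u,p,\omega,k)\in\cS(\Lambda)$ on $I=[t_0-\Lambda^{-1},t_0]$, and assume that $M:=\max_{I\times\R^d}k=k(t_0,x_0)\ge M_0$. Then
\[
k(t_0,\cdot)\ge M/2\quad\text{in }B_1(x_0).
\]
\end{tw}
\begin{proof}
We take $M_0\ge25\Lambda$. Let $\rho$ be the largest number in $(0,1]$ such that
\[
k\ge M/2\quad\text{in }[t_0-\rho^2/M,t_0]\times\overline{B_\rho(x_0)}.
\]
We have to show that $\rho=1$. Suppose that $\rho<1$, rescale by Lemma \ref{scaling} and drop the tildes. We obtain a solution in $\cS(\Lambda,1/M)$ on $[-25,0]$ such that
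\begin{equation}\label{norm}
k\le1=k(0,0)\quad\text{everywhere},\qquad\min_{\overline{Q_1}}k=\tfrac12.
\end{equation}
The last equality is due to the maximality of $\rho$. All constants below are independent of $M$ and $\rho$.

By Theorem \ref{twholder},
\begin{equation}\label{near}
1-k\le C\theta^\gamma\quad\text{in }Q_\theta\text{ for }\theta\le\tfrac12.
\end{equation}
By \eqref{uloc}, which needs no lower bound of $k$,
\begin{equation}\label{source}
\|f_+\|_{L^1(Q_5)}\le\frac\Lambda M\iint_{Q_5}k(1+|Du|^2)\le\frac CM.
\end{equation}

Put $\hat k=\max\{k,\frac12\}$ and
\[
\cL h:=h_t+b\cdot\nabla h-\alpha_3\dv\Big(\frac{\hat k}\omega\nabla h\Big).
\]
This operator is uniformly parabolic in $Q_5$. If $\psi$ is smooth and convex, $0\le\psi'\le1$ and $\psi'=0$ on $(-\infty,\frac12]$, then
\[
\cL\psi(k)=\psi'(k)f-\alpha_3a\psi''(k)|\nabla k|^2\le f_+.
\]
By approximation, $\cL\hat k\le f_+$ in the weak sense. Let $\zeta\ge0$ solve $\cL\zeta=f_+$ in $Q_5$ and vanish on the parabolic boundary. Then $w:=1-\hat k+\zeta$ is a nonnegative supersolution. By \eqref{near}, \eqref{source} and Lemma \ref{linear}(a), for $0<\theta\le\tau/2<\frac12$,
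\[
\inf_{Q_{\tau/2}}w\le w_{Q_\theta}\le C\theta^\gamma+\frac C{\theta^{d+2}M}.
\]
We have $w\ge\frac14$ wherever $k<\frac34$. So Lemma \ref{linear}(c) yields
\[
\left|\{k<\tfrac34\}\cap Q_4\right|\le|B_4|\tau+C_\tau\Big(\theta^\gamma+\frac1{\theta^{d+2}M}\Big).
\]
We choose first $\tau$, then $\theta$ and finally $M_0$ so that the right-hand side is at most $\epsilon_0$. Lemma \ref{degiorgi} then gives $k\ge\frac58$ in $Q_2\supset\overline{Q_1}$, which contradicts \eqref{norm}.
\end{proof}

We combine Theorems \ref{twholder} and \ref{twupper} in the form needed later. The factor $\sigma$ below will be used only in Section \ref{infinity}.

\begin{cor}\label{corol}
Let $\Lambda^{-1}<T\le\infty$ and let $u,p,\omega,k$ be smooth on $[0,T)\times\T^d$. Assume that
\begin{itemize}
\item[(i)] $k\ge\Lambda^{-1}$ and $\|k(t)\|_{L^1(\T^d)}\le\Lambda$ for $t<T$, and $k\le\Lambda$ for $t\le\Lambda^{-1}$;
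\item[(ii)] for each $t_0\in[\Lambda^{-1},T)$ there is a number $\sigma=\sigma(t_0)>0$ such that $(\sigma u,\sigma p,\omega,k)\in\cS(\Lambda)$ on $[t_0-\Lambda^{-1},t_0]$.
\end{itemize}
Then there are $C$ and $\gamma\in(0,1)$, depending on $\Lambda$ but not on $T$, such that $k\le C$ and
\[
\big[(\sigma(t_0)u,\omega,k)(t_0,\cdot)\big]_{C^\gamma(\T^d)}\le C\quad\text{for }t_0\in[\Lambda^{-1},T).
\]
\end{cor}
\begin{proof}
For $t<T$, let the maximum $M$ of $k$ over $[0,t]\times\T^d$ be attained at a time $t_0$. If $t_0\le\Lambda^{-1}$, then $M\le\Lambda$. Otherwise Theorem \ref{twupper} shows that either $M<M_0$ or $\frac12M|B_1|\le\|k(t_0)\|_{L^1(\T^d)}\le\Lambda$. So $k\le C$. Now we rescale around an arbitrary point $(t_0,x_0)$ by Lemma \ref{scaling} with $M=1$ and $\rho=\Lambda^{-1/2}$, and apply Theorem \ref{twholder} with $\Lambda$ replaced by $\max\{\Lambda,C\}$.
\end{proof}

\section{Continuation of solutions}\label{continuation}

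We return to \eqref{eq} and prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $\Tm<\infty$ and that $[u(t)]_{\BMO}$ is bounded on $[0,\Tm)$. System \eqref{eq} has the form \eqref{gen} with
\[
F=-u\otimes u,\qquad b=u,\qquad g=-\alpha_2\omega^2,\qquad f=\alpha_4a|Du|^2-k\omega.
\]
By \eqref{comp}, the functions $\omega$, $1/\omega$ and $1/k$ are bounded on $[0,\Tm)$. By \eqref{balance} and the John--Nirenberg inequality, so are $\|k(t)\|_{L^1}$ and $\|u(t)\|_{L^{12}}$. Finally, $k$ is bounded for $t\le\Tm/2$. Hence the assumptions of Corollary \ref{corol} hold with $\sigma=1$ and a large $\Lambda\ge2/\Tm$.

It follows that $U(t)$ is bounded in $C^\gamma(\T^d)$ on $[0,\Tm)$. Therefore Lemma \ref{higher} applies, with $\bar U^t$ being a mollification of $U(t)$ at a fixed small scale. So $\|U(t)\|_{H^4}$ is bounded, contrary to Proposition \ref{local}.
\end{proof}

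\begin{proof}[Proof of Theorem \ref{main2}]
Write $x=(x',x'')$ and $u=(u',u'')$, where $x',u'\in\R^n$. By uniqueness, $U$ and $\nabla p$ do not depend on $x''$. Since $p$ is periodic, it does not depend on $x''$ either. Thus $u'$ solves the momentum equation on $\T^n$ with the viscosity $a$ and zero initial value, and the energy identity gives $u'=0$. Each component $v$ of $u''$ then satisfies
\begin{equation}\label{scalar}
v_t=\frac\nu2\dv(a\nabla v).
\end{equation}
By the maximum principle $u$ is bounded, and Theorem \ref{main1} gives $\Tm=\infty$.
\end{proof}

We shall also need the stability of smooth solutions on finite time intervals.

\begin{prop}\label{stab}
Let $\bar U$ be a global smooth solution of \eqref{eq}, and let $t_1,\eta>0$. If the data $U_0$ are admissible and $\epsilon:=\|U_0-\bar U(0)\|_{H^4}$ is small enough, then $\Tm>t_1$ and $|U-\bar U|\le\eta$ on $[0,t_1]\times\T^d$.
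\end{prop}
\begin{proof}
Choose $\Lambda\ge2$ such that $|\bar u|\le\Lambda/2$ and $2/\Lambda\le\bar\omega,\bar k\le\Lambda/2$ for $t\le t_1$. We may assume that $\eta\le\min\{\epsilon_1,\Lambda^{-1}\}$. Let $T\le\min\{t_1,\Tm\}$ be maximal such that $|U-\bar U|\le\eta$ on $[0,T)$. Lemma \ref{higher} with $\bar U^t=\bar U(t)$ bounds $\|U\|_{H^4}$ on $[0,T)$, independently of $\epsilon\le1$ and $T$. In particular $T<\Tm$, and $\nabla U$ is bounded. Testing the equations for $Z=U-\bar U$ with $Z$, we get
\[
\ddt\|Z\|_{L^2}^2+c\|\nabla Z\|_{L^2}^2\le C\|Z\|_{L^2}\left(\|Z\|_{L^2}+\|\nabla Z\|_{L^2}\right).
\]
Hence $\|Z\|_{L^2}\le C\epsilon$ and $\|Z\|_{L^\infty}\le C\|Z\|_{L^2}^{1/2}\|Z\|_{H^4}^{1/2}\le C\epsilon^{1/2}$ on $[0,T]$. If $C\epsilon^{1/2}<\eta$, then $T=t_1$.
\end{proof}

\section{Velocity, frequency and turbulent energy at infinity}\label{infinity}

It remains to prove Theorem \ref{main3}. Since $\omega$ and $k$ decay, we first pass to variables in which they stay of order one. In these variables, the fact that Corollary \ref{corol} does not depend on $T$ turns decay in $L^2$ into uniform decay.

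Let $\kappa:=1/\alpha_2<2$, and let $\bar U$ be the global solution with the given parallel data. We consider admissible data in a ball of $H^4$ around $\bar U(0)$, so small that $\omega_0\ge\frac12\min\bar\omega_0$ and $k_0\ge\frac12\min\bar k_0$. The constants below are uniform in this ball.

Put $m=(u_0)_{\T^d}$. The functions $(u-m,p,\omega,k)(t,x+mt)$ solve \eqref{eq} as well. From now on $u,p,\omega,k$ denote these functions, so that $u$ has mean zero. We introduce
\begin{gather*}
s=\int_0^t(1+\tau)^{1-\kappa}d\tau,\qquad\lambda=(1+t)^{\kappa/2-1}\le1,\\
V=(1+t)^{\kappa/2}u,\qquad W=(1+t)\omega,\qquad K=(1+t)^\kappa k,\qquad A=K/W.
\end{gather*}
Note that $1+t=(1+(2-\kappa)s)^{1/(2-\kappa)}$ and $\lambda^2ds=dt/(1+t)$. With $q=(1+t)^{\kappa-1}p$, system \eqref{eq} becomes
\begin{equation}\label{resc}
\begin{cases}
u_s+\nabla q=\dv(\nu ADu-\lambda V\otimes u),\quad\dv u=0,\\
W_s+\lambda V\cdot\nabla W-\alpha_1\dv(A\nabla W)=\lambda^2(W-\alpha_2W^2),\\
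K_s+\lambda V\cdot\nabla K-\alpha_3\dv(A\nabla K)=R:=\alpha_4A|DV|^2+\lambda^2(\kappa-W)K.
\end{cases}
\end{equation}

\begin{lem}\label{integral}
On the whole interval of existence we have
\[
c\le W\le C,\quad|W-\kappa|\le\frac C{1+t},\quad K\ge c,\quad\|V(s)\|_{L^2}\le Ce^{-cs},\quad\|K(s)\|_{L^1}+\int_0^s\|R\|_{L^1}\le C.
\]
\end{lem}
\begin{proof}
The first three bounds follow from \eqref{comp}. They imply $A\ge c$. By the inequalities of Korn and Poincar\'e,
\[
\frac d{ds}\|u\|_{L^2}^2=-2\nu\int A|Du|^2\le-c\|u\|_{L^2}^2.
\]
So $\|u\|_{L^2}$ decays exponentially in $s$. As $1+t$ grows only like a power of $s$, the same is true of $\|V\|_{L^2}$. Integrating by parts in $s$, we also get
\[
2\nu\int_0^s\!\!\int A|DV|^2=-\int_0^s(1+t)^\kappa\frac d{ds}\|u\|_{L^2}^2\le C.
\]
Moreover, $\int_0^s\lambda^2\|\kappa-W\|_{L^\infty}\le C\int_0^\infty(1+t)^{-2}dt$. Since $\frac d{ds}\int K=\int R$, Gr\"onwall's lemma bounds $\|K\|_{L^1}$, and the bound of $R$ follows.
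\end{proof}

\begin{lem}\label{boot}
For every $L>0$ there are $C_L,c_L>0$ and $\gamma\in(0,1)$ with the following property. Assume that the solution exists for $s\in[0,S)$, where $1<S\le\infty$, that $|V|\le L$ there, and that $K\le L$ for $s\le1$. Then
\[
\|K(s)\|_{C^\gamma(\T^d)}\le C_L,\qquad\|V(s)\|_{L^\infty}\le C_Le^{-c_Ls}\qquad\text{for }1\le s<S.
\]
\end{lem}
\begin{proof}
We apply Corollary \ref{corol} to $(u,q,W,K)$ in the time variable $s$. Assumption (i) follows from Lemma \ref{integral} and the hypothesis on $K$. Given $s_0$, let $t_0$ be the corresponding value of $t$ and put $\sigma=(1+t_0)^{\kappa/2}$. Since $\frac d{ds}\log(1+t)=\lambda^2\le1$, for $s_0-1\le s\le s_0$ we have $\sigma u=\chi(s)V$ with $1\le\chi\le e$. Hence $|\sigma u|\le eL$ and $|DV|\le|D(\sigma u)|$. By \eqref{resc}, assumption (ii) holds with
\[
F=-\lambda\chi V\otimes V,\qquad b=\lambda V,\qquad g=\lambda^2(W-\alpha_2W^2),\qquad f=R
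\]
and with $\Lambda$ depending on $L$ but not on $s_0$. So $K(s)$ and $V(s)$ are bounded in $C^\gamma(\T^d)$ for $s\ge1$. The decay of $V$ follows from Lemma \ref{integral} and the interpolation inequality
\begin{equation}\label{interp}
\|h\|_{L^\infty}\le C\|h\|_{C^\gamma}^{d/(d+2\gamma)}\|h\|_{L^2}^{2\gamma/(d+2\gamma)}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We first show that the rescaled velocity $\bar V$ of the parallel flow is bounded. By \eqref{scalar}, each component $v$ of its velocity, with the mean subtracted, solves $v_s=\frac\nu2\dv(\bar A\nabla v)$, and $\bar A\ge c$. We use the argument of Nash \cite{Nash}, which needs no upper bound of $\bar A$. The adjoint equation does not increase the $L^1$ norm. Its energy identity and the inequality $\|\phi\|_{L^2}^{2+4/d}\le C\|\phi\|_{H^1}^2\|\phi\|_{L^1}^{4/d}$ show that over a unit time interval it maps $L^1$ boundedly into $L^2$. By duality,
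\[
\|v(s+1)\|_{L^\infty}\le C\|v(s)\|_{L^2}\le Ce^{-cs}.
\]
So $\bar V$ is bounded on $[0,\infty)\times\T^d$.

Put $L=1+\sup|\bar V|+\max_{s\le1}\bar K$, and choose $s_1>1$ with $C_Le^{-c_Ls_1}\le L/2$. Let $t_1$ correspond to $s_1$. We apply Proposition \ref{stab} to the solutions in the original frame. Their mean velocities differ by at most $C\epsilon$, and translations in $x$ do not change suprema. Hence, for $\epsilon$ small, the solution exists beyond $s_1$, with $|V|<L$ for $s\le s_1$ and $K\le L$ for $s\le1$.

Let $S>s_1$ be maximal such that the solution exists and $|V|<L$ on $[0,S)$. By Lemma \ref{boot}, $|V|\le L/2$ on $[s_1,S)$. So $S$ must be the end of the interval of existence. In particular, $u$ is bounded on $[0,\Tm)$, and Theorem \ref{main1} gives $\Tm=\infty$. Since $s\ge ct^{2-\kappa}$ for $t\ge1$, the decay of the velocity follows from Lemma \ref{boot}. The convergence of $t\omega$ is contained in Lemma \ref{integral}.

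Finally, we identify the limit of $K$. By Lemma \ref{integral}, $R\in L^1((0,\infty)\times\T^d)$. Hence the mean value $K(s)_{\T^d}$ converges to some $K_\infty$, and $K_\infty\ge c>0$. Put $y(s)=\|K-K_{\T^d}\|_{L^2}^2$. We test the last equation of \eqref{resc} with $K-K_{\T^d}$. As $K$ is bounded and $A\ge c$, we obtain
\[
y'+cy\le C\|R\|_{L^1(\T^d)}.
\]
The right-hand side is integrable over $(0,\infty)$, so $y(s)\to0$. By \eqref{interp} and the H\"older bound in Lemma \ref{boot}, $K\to K_\infty$ uniformly. This is the claimed convergence of $t^{1/\alpha_2}k$.
\end{proof}

\end{document}
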